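\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\Ch{\mathcal C}
\def\hv{\hat v}
\def\hr{\hat r}
\def\tu{\widetilde u}
\def\vis{\mathrm{vis}}
\def\dist{\mathrm{dist}}
\def\d{\,{\rm d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Fractional diffusion limits of every order in arbitrary open sets with diffusive boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the fractional diffusion limit of a linear Boltzmann equation with power-law equilibrium and diffusive reflection in every open subset of $\RR^N$ and for every order $2s\in(0,2)$. The convergence is strong and, apart from an explicit initial layer, uniform in time. For $s>1/2$ this removes every assumption on the domain from the half-space theorem of Cesbron, Mellet and Puel. For $s\le 1/2$ a different boundary condition appears: in a bounded Lipschitz domain, a single unknown value is imposed on the whole boundary. We also allow a slowly varying factor in the tail of the equilibrium. For $s>1/2$ and $N\ge2$, the limit then holds in every open set if and only if this factor is almost increasing.
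\end{abstract}

\tableofcontents

\section{Introduction}

We study the macroscopic behavior of particles which are scattered by a background in an open set $\Omega\subset\RR^N$ and thermalized by its boundary. Their distribution function solves the rescaled linear Boltzmann equation
\begin{equation}\label{eq:kin}
\left\{\begin{aligned}
&\theta\,\pa_t f^\eps+\eps\,\hv\cdot\na_x f^\eps=Q(f^\eps) &&\mbox{in }(0,\infty)\times\Omega\times\RR^N,\\
&f^\eps(0,\cdot)=f_{in} &&\mbox{in }\Omega\times\RR^N,
\end{aligned}\right.
\end{equation}
where $\eps$ is the Knudsen number and
$$Q(f)(v)=\int_{\RR^N}\sigma(v,w)\big[F(v)f(w)-F(w)f(v)\big]\d w .$$
The equilibrium $F$ is an even probability density. For $\omega$ in the unit sphere $\Sph$ we set $G_\omega(r)=\int_r^\infty F(z\omega)z^{N-1}\d z$, and we assume that
\begin{equation}\label{eq:F}
\sup_{\omega}G_\omega(0)<\infty,\qquad G_\omega(r)\sim\frac{\gamma}{2s}\,\frac{\ell(r)}{r^{2s}}\quad\mbox{as $r\to\infty$, uniformly in }\omega .
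\end{equation}
Here $s\in(0,1)$, $\gamma>0$, and $\ell:[1,\infty)\to(0,\infty)$ is continuous and slowly varying. A bounded $F$ with $F(v)\sim\gamma|v|^{-N-2s}$ satisfies \eqref{eq:F} with $\ell\equiv1$. The cross section is symmetric, and
\begin{equation}\label{eq:sigma}
0<\sigma_0\le\sigma\le\sigma_1,\qquad \nu(v):=\int_{\RR^N}\sigma(v,w)F(w)\d w\to\nu_0\quad\mbox{as }|v|\to\infty .
\end{equation}
The time scale and the transport velocity are
\begin{equation}\label{eq:scale}
\theta=\eps^{2s}\ell(1/\eps),\qquad \hv=\frac{v}{\sqrt{1+|v|^2/c_\eps^2}},\qquad c_\eps\in(0,\infty],\quad \eps c_\eps\to\infty .
\end{equation}
The usual model is $c_\eps=\infty$, that is $\hv=v$. We allow a finite maximal speed $c_\eps$ because it makes the flux $\int|\hv|F\d v$ finite for every $s$. Assumptions \eqref{eq:F}--\eqref{eq:scale} are in force throughout.

If the flux is finite and $\Omega$ is Lipschitz with outward normal $n$, the {\bf diffusive reflection condition} relates the incoming and outgoing traces $\gamma_\mp f^\eps$ by
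\begin{equation}\label{eq:BC}
\gamma_-f^\eps=b(t,x)F(v),\qquad \int_{v\cdot n>0}\big(\gamma_+f^\eps-bF\big)\,\hv\cdot n\d v=0 .
\end{equation}

In the whole space, $f^\eps$ converges to $\rho F$, where $\rho$ solves a fractional heat equation of order $2s$. This was proved by Mellet, Mischler and Mouhot \cite{MMM}, with slowly varying factors allowed; see also \cite{Mellet}. In a domain the limit depends on the boundary condition. Absorption was treated in \cite{AS} and specular reflection in \cite{C18}.

Condition \eqref{eq:BC} was studied by Cesbron, Mellet and Puel \cite{CMP}, for a half-space, $s>1/2$ and $\ell\equiv1$. They showed that subsequences converge weakly to very weak solutions of
\begin{equation}\label{eq:CMP}
\pa_t\rho=\mathrm{div}\,D^{2s-1}[\rho]\ \mbox{ in }\Omega,\qquad D^{2s-1}[\rho]\cdot n=0\ \mbox{ on }\pa\Omega,
\end{equation}
where $D^{2s-1}$ is a nonlocal gradient. They left open whether the limit is the variational solution of this problem, and later proved that it is for an interval \cite{CMP2}. Cesbron \cite{C20} treated Maxwell conditions in a half-space. B\'ethencourt and Fournier \cite{BF} proved convergence in law to reflected stable processes in smooth, bounded, strongly convex domains. They allow re-emission laws unrelated to $F$, which we do not consider. They also suggested that the limit process of \cite{CMP} could be built from a symmetric Dirichlet form.

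All these results on diffusive reflection concern convex sets with a regular boundary. We show that for power-law tails no assumption on $\Omega$ or $s$ is needed. It is natural to expect the same for every $\ell$, as in the whole space. This turns out to be false, and for $s>1/2$ we find the exact condition on $\ell$.

\subsection{Main results and outline of the paper}

A general open set has no normal and no surface measure, so we first rewrite \eqref{eq:BC} without them. Boundary measures defined along characteristics are standard in transport theory; see \cite{ABL}.

A \emph{chord} $I$ is a connected component of $\Omega\cap(y+\RR\omega)$, oriented by $\omega$, where $\omega\in\Sph$ and $y\in\omega^\perp$. The set $\Ch$ of chords carries the measure $m$ given by $\d\omega\d y$ and the counting measure on each line. Fubini's theorem and polar coordinates give
\begin{equation}\label{eq:santalo}
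\begin{aligned}
\int_\Ch\int_I\Phi(x,\omega)\d m&=\int_\Sph\int_\Omega\Phi(x,\omega)\d x\d\omega,\\
\int_\Ch\iint_{I\times I}\Psi(x,y)\d m&=2\iint_{[x,y]\subset\Omega}\frac{\Psi(x,y)}{|x-y|^{N-1}}\d x\d y,
\end{aligned}
\end{equation}
where integrals over $I$ are taken with respect to length. We write $I^+$ and $I^-$ for the forward and backward ends of $I$, and $-I$ for the reversed chord. Let $\Sigma$ be the set of chords for which $I^+$ is finite.

A particle on $I\in\Sigma$ hits the wall at $I^+\in\pa\Omega$. To be able to distinguish the two sides of a thin plate, we fix a Borel \emph{label} $\iota:\Sigma\to\RR$ and call $(I^+,\iota(I))$ the wall point of $I$. The basic case, called \emph{unlabelled}, is $\iota\equiv0$. A \emph{wall function} is a real function $b$ on $\Sigma$ which coincides $m$-a.e.\ with a Borel function of the wall point. Wall functions form a vector space which is closed under a.e.\ limits. We put $b^\pm(I)=b(\pm I)$, with the value $0$ at an infinite end.

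We work with $h=f/F$ in $H=L^2(\Omega\times\RR^N,F\d x\d v)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and we regard $L^2(\Omega)$ as a subspace of $H$. Let $W=\{h\in H\,;\,\hv\cdot\na_xh\in H\}$. Write $v=r\omega$ and $\hr=|\hv|$. If $h\in W$, then $h(\cdot,\pm r\omega)\in H^1(I)$ for a.e.\ $(I,r)$, and we denote its value at $I^+$ by $\gamma_\pm h(I,r)$. The flux measure on $\Sigma\times(0,\infty)$ is
$$\d\mu=\hr\,F(r\omega)r^{N-1}\d r\d m .$$
In a Lipschitz domain, the area formula gives $\d\mu=(\hv\cdot n)_+F\d v\d S$. Finally, $Y$ is the space of pairs $(\vphi,\beta)$ such that $\vphi\in W$ is even in $v$, $\beta$ is a wall function, and $\gamma_+\vphi-\beta\in L^2(\mu)$.

\begin{definition}\label{def:BC}
A function $h\in W$ satisfies the diffusive boundary condition if there is a wall function $b$ such that $\gamma_-h=b$, $\gamma_+h-b\in L^2(\mu)$, and
\begin{equation}\label{eq:weakBC}
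(\hv\cdot\na_xh,\vphi)+(h,\hv\cdot\na_x\vphi)=\int(\gamma_+h-b)(\gamma_+\vphi-\beta)\d\mu\quad\mbox{for all }(\vphi,\beta)\in Y .
\end{equation}
We denote by $T$ the operator $\hv\cdot\na_x$ acting on such functions.
\end{definition}

Taking $\vphi=0$ shows that $\int(\gamma_+h-b)\beta\d\mu=0$ for all wall functions $\beta\in L^2(\mu)$. So wherever the flux is finite, $b$ is the flux average of $\gamma_+h$ at the wall point, as in \eqref{eq:BC}. In Section~\ref{sec:exist} we show that, with this condition, \eqref{eq:kin} defines a contraction semigroup on $L^2_{F^{-1}}=FH$. Its orbits are what we call solutions. We also check there that every weak solution in the sense of \cite{CMP} is of this form.

We now define the limit. For $u\in L^2(\Omega)$ and a wall function $b$, let $\tu_I$ be the function on the line of $I$ which equals $u$ on $I$, $b^+$ after $I^+$, and $b^-$ before $I^-$. With $\kappa=\gamma\nu_0^{1-2s}\Gamma(2s+1)$, set
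\begin{equation}\label{eq:E}
\E(u,b)=\frac\kappa4\int_\Ch[\tu_I]^2_\RR\d m,\qquad [U]_I^2=\iint_{I\times I}\frac{|U(z)-U(z')|^2}{|z-z'|^{1+2s}}\d z\d z' .
\end{equation}
Then $\E(u)=\min_b\E(u,b)$ is a closed quadratic form with dense domain $V\subset L^2(\Omega)$ (Section~\ref{sec:energy}). Let $A$ be the associated self-adjoint operator, and let
$$\rho(t)=e^{-tA}\rho_{in},\qquad \rho_{in}=\int_{\RR^N}f_{in}\d v .$$
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\RR^N$ be any open set, with any label. Let $s\in(0,1)$ and $\ell\equiv1$. For every $f_{in}\in L^2_{F^{-1}}$, the solution of \eqref{eq:kin} satisfies
\begin{equation}\label{eq:conv}
\lim_{\eps\to0}\ \sup_{t\ge0}\big\|f^\eps(t)-\rho(t)F-e^{tQ/\theta}(f_{in}-\rho_{in}F)\big\|_{L^2_{F^{-1}}}=0 .
\end{equation}
\end{theorem}

The last term in \eqref{eq:conv} is an initial layer, of norm $O(e^{-\sigma_0t/\theta})$. To describe $A$, we use the seminorm with visibility constraint (see \cite{KW}) and a weight:
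$$|u|^2_\vis=\iint_{[x,y]\subset\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\d x\d y,\qquad \kappa_\Omega(x)=\frac{\kappa}{2s}\int_\Sph\frac{\d\omega}{d(x,\omega)^{2s}} .$$
Here $d(x,\omega)$ is the distance from $x$ to $\pa\Omega$ in the direction $\omega$. Let $\widetilde H^s(\Omega)$ be the space of functions whose extension by zero lies in $H^s(\RR^N)$.

\begin{theorem}\label{thm:ident}
\begin{enumerate}[(i)]
\item Let $s>1/2$ and let $\Omega$ be any open set. A function $u\in L^2(\Omega)$ belongs to $V$ if and only if $|u|_\vis<\infty$ and its limits at the ends of the chords form a wall function. In that case $\E(u)\asymp|u|_\vis^2$. The space $V$ contains the restrictions of $H^s(\RR^N)$, and for $u\in C_c^\infty(\RR^N)$,
\begin{equation}\label{eq:grad}
\E(u)=\frac{\kappa}{2s(2s-1)}\iint_{[x,y]\subset\Omega}\frac{[(y-x)\cdot\na u(x)]\,[(y-x)\cdot\na u(y)]}{|x-y|^{N+2s}}\d x\d y .
\end{equation}
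If $\Omega$ is a half-space or a bounded uniform domain, then $V=H^s(\Omega)$ with equivalent norms.
\item Let $s\le1/2$ and let $\Omega$ be a bounded connected Lipschitz domain, unlabelled. Then $V=\RR+\widetilde H^s(\Omega)$ and
\begin{equation}\label{eq:const}
\E(u)=\frac\kappa2|u|^2_\vis+\min_{b\in\RR}\int_\Omega\kappa_\Omega\,|u-b|^2\d x .
\end{equation}
In a half-space, $V=\widetilde H^s(\Omega)$ and \eqref{eq:const} holds with $b=0$.
\end{enumerate}
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item In a half-space, \eqref{eq:grad} equals $\int_\Omega D^{2s-1}[u]\cdot\na u\d x$, which is the form used in \cite{CMP} to solve \eqref{eq:CMP}. So the whole family $f^\eps$ converges strongly to the variational solution, in every dimension.
\item Uniform domains include Lipschitz domains and the von Koch snowflake. In such domains, for $s>1/2$, the limit does not depend on the label.
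\item For $s\le1/2$ and $\Omega$ bounded and convex, \eqref{eq:const} is the energy of the problem
$$\pa_t\rho=\kappa\,\mathrm{P.V.}\!\int_{\RR^N}\frac{\rho(y)-\rho(x)}{|x-y|^{N+2s}}\d y\ \mbox{ in }\Omega,\qquad \rho=b(t)\ \mbox{ outside }\Omega,$$
where $b(t)$ is determined by conservation of mass. Fast particles cross the domain many times between two collisions, and this equalizes the wall. For $s<1/2$, the stable process is restarted after each exit with law $\kappa_\Omega/\int\kappa_\Omega$, a mechanism of the type studied in \cite{BK}. In a half-space the fast particles escape, and the limiting wall is absorbing.
\end{enumerate}

We turn to general tails. The function $\ell$ is \emph{almost increasing} if $\ell(r)\le C\ell(R)$ whenever $1\le r\le R$. The wall is \emph{ergodic} if every wall function with $b^+=b^-$ a.e.\ is constant.

\begin{theorem}\label{thm:tails}
\begin{enumerate}[(i)]
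\item Let $s>1/2$ and $N\ge2$. Then \eqref{eq:conv} holds for all open sets, labels and initial data if and only if $\ell$ is almost increasing. If it is not, there are a box divided by a two-sided perforated plate and a datum $f_{in}\ge0$ for which $\int f^\eps\d v$ has no weak limit as $\eps\to0$.
\item For every $\ell$, \eqref{eq:conv} holds in half-spaces, in unlabelled bounded connected Lipschitz domains and, if $s>1/2$, in bounded uniform domains.
\item Let $s\le1/2$ and let $\Omega$ be any bounded open set. Then \eqref{eq:conv} holds if $\ell$ is almost increasing. It holds for every $\ell$ if $s<1/2$ and the wall is ergodic.
\end{enumerate}
\end{theorem}

For instance, when $s>1/2$ and $N\ge2$, the tail $|v|^{-N-2s}\log|v|$ gives the limit in every open set, while $|v|^{-N-2s}/\log|v|$ does not. In the counterexample $\pa\Omega$ lies in finitely many hyperplanes, and the boundary condition is the classical one \eqref{eq:BC} on each face. For $s\le1/2$ we do not have a necessary and sufficient condition on $\ell$; the cases outside Theorem~\ref{thm:main} and (ii)--(iii) remain open.

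\medskip
{\bf Outline of the paper.} Section~\ref{sec:pre} constructs the kinetic semigroup and the form $\E$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, Theorem~\ref{thm:ident} in Section~\ref{sec:ident}, and Theorem~\ref{thm:tails} in Section~\ref{sec:tails}.

\subsection{Idea of the proof}

As in \cite{Mellet,CMP}, we use the auxiliary equation $\nu_0k+\eps\hv\cdot\na_xk=\nu_0u(x)$. The extension by constants along lines also comes from \cite{CMP}. In those works the equation produces test functions, and $u$ has to be regular. Here we keep the boundary value $b$ as an unknown and solve the equation through the even-parity variational principle of neutron transport, which goes back to Vladimirov \cite{V}.

On each chord the minimization is explicit. It yields an energy of the same shape as \eqref{eq:E}, with a one-dimensional kernel $J_\eps(\omega,\tau)$ which tends to $\frac\kappa4\tau^{-1-2s}$. The energies then converge in the sense of Mosco \cite{Mosco}, by Fatou's lemma and dominated convergence, and the geometry of $\Omega$ plays no role. Convergence of the energies also shows that dissipation takes place at large velocities only, which allows us to treat a general cross section.

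The domination fails at small scales when $\ell$ is not almost increasing. A hole of size $r$ in a plate has a conductance of order $r^{N-2s}\ell(r/\eps)/\ell(1/\eps)$. Holes which are negligible for $\E$ can therefore be decisive for some values of $\eps$. The counterexample is a multiscale version of the Neumann sieve \cite{Murat}.

\section{Preliminary results}\label{sec:pre}

\subsection{Entropy inequality and existence of solutions}\label{sec:exist}

We write $\check h(x,v)=h(x,-v)$, and $h_e$, $h_o$ for the even and odd parts of $h$ in $v$. Note that $\gamma_\pm h=\gamma_+h_e\pm\gamma_+h_o$, and that $C^1_c(\Omega\times\RR^N)\subset D(T)$ with $b=0$.

\begin{proposition}\label{prop:T}
The operator $T$ is maximal accretive in $H$, and $T^*\check h=(Th)\check{\ }$ with $D(T^*)=\{\check h\,;\,h\in D(T)\}$. If $\lambda>0$, $u\in L^2(\Omega)$, and $k=(1+\lambda T)^{-1}u$ has boundary value $b$, then $(k_e,b)$ minimizes
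$$\mathcal J(\vphi,\beta)=\|\vphi-u\|^2+\lambda^2\|\hv\cdot\na_x\vphi\|^2+2\lambda\|\gamma_+\vphi-\beta\|^2_{L^2(\mu)}$$
over $Y$, and the minimum is $(u-k,u)$.
\end{proposition}

\begin{proof}
Let $h,h'\in D(T)$ have boundary values $b,b'$. Since $\gamma_+h'_e-b'=\frac12(\gamma_+h'-b')$, we can test \eqref{eq:weakBC} with $(h'_e,b')$. This gives
\begin{equation}\label{eq:green}
(Th,h'_e)+(h_o,Th')=\frac12\int(\gamma_+h-b)(\gamma_+h'-b')\d\mu .
\end{equation}
The choice $h'=h$ shows that $(Th,h)\ge0$.

Next, $Y$ is a Hilbert space for the norm given by $\mathcal J$ with $u=0$. Indeed, along a subsequence of a Cauchy sequence, both $\gamma_+\vphi_n$ and $\gamma_+\vphi_n-\beta_n$ converge a.e., so $\beta_n$ converges a.e.\ to a wall function. Given $g\in H$, the Lax--Milgram theorem provides $(h_e,b)\in Y$ such that
\begin{multline}\label{eq:LM}
(h_e,\vphi)+\lambda^2(\hv\cdot\na_xh_e,\hv\cdot\na_x\vphi)+2\lambda\int(\gamma_+h_e-b)(\gamma_+\vphi-\beta)\d\mu\\
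=(g_e,\vphi)+\lambda(g_o,\hv\cdot\na_x\vphi)\qquad\mbox{for all }(\vphi,\beta)\in Y .
\end{multline}
Put $h_o=g_o-\lambda\hv\cdot\na_xh_e$ and $h=h_e+h_o$. Compactly supported test functions give $\lambda\hv\cdot\na_xh_o=g_e-h_e$. Hence $h\in W$ and $h+\lambda\hv\cdot\na_xh=g$, and \eqref{eq:LM} becomes
\begin{equation}\label{eq:LM2}
(\hv\cdot\na_xh_o,\vphi)+(h_o,\hv\cdot\na_x\vphi)=2\int(\gamma_+h_e-b)(\gamma_+\vphi-\beta)\d\mu .
\end{equation}
Let $E$ be a set of pairs $(I,r)$ of finite $\mu$-measure on which $|I|\ge\delta$ and $\delta\le r\le1/\delta$. Set $\vphi_0(x,r\omega)=1_E(I,r)(1-|x-I^+|/\delta)_+$ for $x\in I$. We test \eqref{eq:LM2} with $(\vphi_0+\check\vphi_0,0)$ and integrate by parts on each chord. This gives $\int_E\gamma_+h_o\d\mu=\int_E(\gamma_+h_e-b)\d\mu$. Since $E$ is arbitrary, $\gamma_-h=b$ and $\gamma_+h-b=2(\gamma_+h_e-b)$. By parity, \eqref{eq:LM2} is now \eqref{eq:weakBC}. So $1+\lambda T$ is onto.

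Exchanging $h$ and $h'$ in \eqref{eq:green} and subtracting gives $(Th,\check h')=(\check h,Th')$. Thus $T^*$ extends the maximal accretive operator $\check h\mapsto(Th)\check{\ }$, and the two are equal. Finally, for $g=u$, \eqref{eq:LM} is the Euler--Lagrange equation of $\mathcal J$, and testing it with its solution gives the value of the minimum.
\end{proof}

Let $\Pi h=\int hF\d v$ and $Lh=Q(Fh)/F$. The operator $L$ is bounded and self-adjoint, $L\Pi=\Pi L=0$, and
$$-(Lh,h)=\frac12\iiint\sigma(v,w)\,|h(x,v)-h(x,w)|^2F(v)F(w)\ge\sigma_0\|h-\Pi h\|^2 .$$
Therefore $\A_\eps=\theta^{-1}(\eps T-L)$ is maximal accretive and satisfies the entropy inequality
\begin{equation}\label{eq:entropy}
(\A_\eps h,h)\ge\sigma_0\theta^{-1}\|h-\Pi h\|^2 .
\end{equation}
The solution of \eqref{eq:kin} is $f^\eps(t)=Fe^{-t\A_\eps}(f_{in}/F)$.

Suppose that $\Omega$ is Lipschitz and unlabelled and that the flux is finite. Every $k\in D(T^*)$ then satisfies the dual of \eqref{eq:BC}, by the remark after Definition~\ref{def:BC}. So $e^{-zt}k$, with $z>0$, is an admissible test function in the weak formulation of \cite{CMP}. It shows that the Laplace transform of any weak solution is $F(z+\A_\eps)^{-1}(f_{in}/F)$. Hence every such weak solution coincides with $f^\eps$.

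\subsection{Properties of the limiting energy}\label{sec:energy}

For a measurable kernel $K(\omega,\tau)\ge0$, let
$$\E_K(u,b)=\int_\Ch\iint_{\RR\times\RR}K(\omega,|z-z'|)\,|\tu_I(z)-\tu_I(z')|^2\d z\d z'\d m .$$
Suppose that $K\ge c_0>0$ for $\tau\le1$. Comparing the values of $\tu_I$ on both sides of $I^+$, within distance $1/2$, we get
\begin{equation}\label{eq:bbound}
\int_\Sigma\min(|I|,1)\,|b|^2\d m\le C\big(\|u\|^2+c_0^{-1}\E_K(u,b)\big).
\end{equation}

\begin{lemma}\label{lem:lsc}
Let $K_n\to K$ pointwise, with $K_n\ge c_0>0$ for $\tau\le1$. Let $u_n\rightharpoonup u$ in $L^2(\Omega)$, and let $b_n$ be wall functions. Then there is a wall function $b$ such that $\E_K(u,b)\le\liminf\E_{K_n}(u_n,b_n)$.
\end{lemma}

\begin{proof}
We may assume that the energies converge to a finite limit. By \eqref{eq:bbound}, $b_n$ is bounded in the Hilbert space $X$ of wall functions in $L^2(\Sigma,\min(|I|,1)\d m)$. So we may assume that $b_n\rightharpoonup b$ in $X$. Let $K^j=\inf_{n\ge j}K_n$. The functional $\E_{K^j}$ is convex on $L^2(\Omega)\times X$, and strongly lower semicontinuous by Fatou's lemma. It is thus weakly lower semicontinuous, and $\E_{K^j}(u,b)\le\lim\E_{K_n}(u_n,b_n)$. We let $j\to\infty$ by monotone convergence.
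\end{proof}

With a constant sequence of kernels, the lemma shows that the minimum defining $\E(u)$ is attained and that $\E$ is lower semicontinuous. As a partial minimum of a quadratic form, $\E$ is quadratic. Moreover, \eqref{eq:santalo} gives
\begin{equation}\label{eq:E0}
\E(w,0)=\frac\kappa2|w|_\vis^2+\int_\Omega\kappa_\Omega\,w^2\d x,\qquad \kappa_\Omega\le C\,\dist(\cdot,\pa\Omega)^{-2s}.
\end{equation}
Hence $C_c^\infty(\Omega)\subset V$, and $\E$ is a densely defined closed form.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep $\ell$ general until the last line of this section. We use Potter's bound \cite[Theorem 1.5.6]{BGT}: for every $\delta>0$,
\begin{equation}\label{eq:potter}
\ell(r)\le C_\delta\,\ell(r')\max(r/r',r'/r)^\delta\qquad\mbox{for all }r,r'\ge1 .
\end{equation}

\subsection{Construction of the approximate solutions}

Let $\lambda=\eps/\nu_0$. On $L^2(\Omega)$ we define
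$$A_\eps u=\frac{\nu_0}{\theta}\big(u-\Pi(1+\lambda T)^{-1}u\big).$$
By Proposition~\ref{prop:T}, this operator is bounded, self-adjoint and nonnegative. We introduce the kernel
\begin{equation}\label{eq:J}
J_\eps(\omega,\tau)=\frac{\nu_0}{4\theta}\int_0^\infty\frac{e^{-\tau/(\lambda\hr)}}{\lambda\hr}\,F(r\omega)r^{N-1}\d r,
\end{equation}
which is decreasing in $\tau$, and we write $\E_\eps=\E_{J_\eps}$ and $\E_\eps(u)=\inf_b\E_\eps(u,b)$. Restricting the integral in \eqref{eq:J} to $r\le R$ or to $r>R$ defines $J_\eps^{\le R}$, $J_\eps^{>R}$ and the energies $\E_\eps^{\le R}$, $\E_\eps^{>R}$.

\begin{proposition}\label{prop:chord}
Let $u\in L^2(\Omega)$, and let $k=(1+\lambda T)^{-1}u$ have boundary value $b$. Then $(A_\eps u,u)=\E_\eps(u,b)=\E_\eps(u)$. For every $R\in(0,\infty]$,
\begin{equation}\label{eq:diss}
\|(k-u)1_{|v|\le R}\|^2\le2\theta\nu_0^{-1}\,\E_\eps^{\le R}(u,b).
\end{equation}
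\end{proposition}

\begin{proof}
Put $a=\lambda\hr$. Since $\vphi$ is even, $\mathcal J(\vphi,\beta)$ is the integral, against $F(r\omega)r^{N-1}\d r\d m$, of
\begin{equation}\label{eq:1D}
\int_I\big(|\vphi-u|^2+a^2|\vphi'|^2\big)+a\sum_\pm|\vphi(I^\pm)-\beta^\pm|^2,
\end{equation}
where the sum runs over the finite ends. Each boundary term is the minimum of $\int(|\Phi-\beta^\pm|^2+a^2|\Phi'|^2)$ over the extensions $\Phi$ of $\vphi$ to the adjacent half-line. Let $U$ be the extension of $u$ by $\beta^\pm$. The minimum of \eqref{eq:1D} over $H^1(I)$ is thus
$$\min_\Phi\int_\RR\big(|\Phi-U|^2+a^2|\Phi'|^2\big)=\frac1{4a}\iint e^{-|z-z'|/a}|U(z)-U(z')|^2\d z\d z'=:e_a(U).$$
Indeed, $U$ is an $L^2$ function plus a step function, and by Plancherel's theorem both sides equal $\frac1{2\pi}\int_{\xi\ne0}\frac{a^2\xi^2}{1+a^2\xi^2}|\widehat U|^2\d\xi$. The minimizer is $\frac1{2a}e^{-|\cdot|/a}*U$. It is measurable in $(I,r)$ and unchanged when $I$ is reversed, so it defines an even function $\vphi$. Therefore $\min_\vphi\mathcal J(\vphi,\beta)=\theta\nu_0^{-1}\E_\eps(u,\beta)$ for every wall function $\beta$, and the first claim follows from Proposition~\ref{prop:T}.

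On each chord, $k+ak'=u$ with inflow value $b^-$. So
$$k(z)=\int_0^\infty a^{-1}e^{-\tau/a}\,\tu_I(z-\tau)\d\tau .$$
Jensen's inequality gives $\|k-u\|^2_{L^2(I)}\le2e_a(\tu_I)$, and \eqref{eq:diss} follows by integration.
\end{proof}

Given $g\in L^2(\Omega)$, we now set
\begin{equation}\label{eq:approx}
u_\eps=(1+A_\eps)^{-1}g,\qquad k_\eps=(1+\lambda T)^{-1}u_\eps,\qquad h_\eps=(1+\A_\eps)^{-1}g,
\end{equation}
and we call $b_\eps$ the boundary value of $k_\eps$. Since $\|u_\eps\|^2+\E_\eps(u_\eps)=(g,u_\eps)\le\|g\|^2$, estimate \eqref{eq:diss} gives
\begin{equation}\label{eq:ku}
\|k_\eps-u_\eps\|^2\le C\theta\,\E_\eps(u_\eps)\le C\theta\|g\|^2 .
\end{equation}
The function $k_\eps$ is our approximation of $h_\eps$.

\subsection{Convergence of the energies}

\begin{lemma}\label{lem:kernel}
For all $\omega$, all $\tau>0$ and all $\eps\le1$,
\begin{equation}\label{eq:Jup}
J_\eps(\omega,\tau)\le C\tau^{-1-2s}\,\frac{\ell(\max(1,\tau/\eps))}{\ell(1/\eps)} .
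\end{equation}
If $\eps\to0$ and $\tau/\eps\to\infty$ while $\tau$ stays bounded, then, uniformly in $\omega$,
\begin{equation}\label{eq:Jsim}
J_\eps(\omega,\tau)\sim\frac\kappa4\,\tau^{-1-2s}\,\frac{\ell(\tau/\eps)}{\ell(1/\eps)} .
\end{equation}
In particular, for fixed $\tau$ and $R$, both $J_\eps$ and $J_\eps^{>R}$ tend to $\frac\kappa4\tau^{-1-2s}$, uniformly in $\omega$.
\end{lemma}

\begin{proof}
Let $\psi(x)=x^{-1}e^{-1/x}$, so that $|\psi'(x)|\le C\min(x^2,x^{-2})$. Let $\widehat G_\omega(z)$ be the mass of $\{r\,;\,\hr>z\}$ for the measure $F(r\omega)r^{N-1}\d r$. With $t=\tau/\eps$, Fubini's theorem gives
$$J_\eps(\omega,\tau)=\frac{\nu_0}{4\theta\tau}\int_0^\infty\psi'(x)\,\widehat G_\omega(\nu_0tx)\d x .$$
By \eqref{eq:F}, $\widehat G_\omega(z)\le G_\omega(z)\le Cz^{-2s}\ell(\max(1,z))$ for all $z>0$. With \eqref{eq:potter} we obtain
$$\widehat G_\omega(\nu_0tx)\le Ct^{-2s}\ell(\max(1,t))\,x^{-2s}\max(x^\delta,x^{-\delta}),$$
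and \eqref{eq:Jup} follows.

In the regime of \eqref{eq:Jsim}, we have $t\to\infty$ and $t/c_\eps\to0$. Since $\widehat G_\omega(z)=G_\omega\big(z(1-z^2/c_\eps^2)^{-1/2}\big)$ for $z<c_\eps$, the ratio $\widehat G_\omega(\nu_0tx)/(t^{-2s}\ell(t))$ tends to $\frac\gamma{2s}(\nu_0x)^{-2s}$, uniformly in $\omega$. Dominated convergence and the identity $\int_0^\infty\psi'(x)x^{-2s}\d x=2s\,\Gamma(2s+1)$ give \eqref{eq:Jsim}. Finally, $\psi(x)\le Cx^2$ implies $J_\eps^{\le R}\le CR^2\tau^{-3}\eps^2/\theta\to0$.
\end{proof}

We call a pair $(u,b)$ \emph{regular} if $\E_\eps(u,b)\to\E(u,b)<\infty$, and we introduce the following density condition.

\medskip
\noindent{\bf (D)} \emph{For every $u\in V$ there are regular pairs $(u_n,b_n)$ such that $u_n\to u$ in $L^2(\Omega)$ and $\E(u_n,b_n)\to\E(u)$.}

\begin{proposition}\label{prop:mosco}
Assume {\rm(D)}. Then $u_\eps\to(1+A)^{-1}g$ in $L^2(\Omega)$, and $\E_\eps^{\le R}(u_\eps,b_\eps)\to0$ for every finite $R$.
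\end{proposition}

\begin{proof}
The function $u_\eps$ minimizes $\mathcal G_\eps(u)=\|u\|^2+\E_\eps(u)-2(g,u)$. Likewise, $(1+A)^{-1}g$ is the unique minimizer of $\mathcal G(u)=\|u\|^2+\E(u)-2(g,u)$. By (D), $\limsup\mathcal G_\eps(u_\eps)\le\min\mathcal G$.

Consider a subsequence along which $u_\eps\rightharpoonup u_*$. The kernels $J_\eps^{>R}$ are decreasing in $\tau$, so by Lemma~\ref{lem:kernel} they satisfy the assumptions of Lemma~\ref{lem:lsc} for small $\eps$. Hence $u_*\in V$, and each of the three quantities
$$\|u_\eps\|^2-\|u_*\|^2,\qquad \E_\eps^{>R}(u_\eps,b_\eps)-\E(u_*),\qquad \E_\eps^{\le R}(u_\eps,b_\eps)$$
has a nonnegative lower limit. Their sum is $\mathcal G_\eps(u_\eps)-\mathcal G(u_*)+o(1)$, whose upper limit is at most $\min\mathcal G-\mathcal G(u_*)\le0$. So $u_*$ is the minimizer, and all three quantities tend to zero.
\end{proof}

\subsection{Control of the collision terms}

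Let $L_0=\nu_0(\Pi-1)$ and $\A_\eps^0=\theta^{-1}(\eps T-L_0)$. These correspond to the constant cross section $\nu_0\ge\sigma_0$.

\begin{lemma}\label{lem:pert}
The functions \eqref{eq:approx} satisfy
$$\|h_\eps-k_\eps\|^2\le\|k_\eps-u_\eps\|^2+C\theta^{-1}\min\big(\|(L-L_0)k_\eps\|^2,\ \|(L-L_0)h_\eps\|^2\big).$$
\end{lemma}

\begin{proof}
We have $\eps Tk_\eps=\nu_0(u_\eps-k_\eps)=\theta A_\eps u_\eps+L_0k_\eps$. Hence $(1+\A_\eps^0)k_\eps=g+k_\eps-u_\eps$, and $z=h_\eps-k_\eps$ solves the two equations
\begin{align*}
(1+\A_\eps)z&=u_\eps-k_\eps+\theta^{-1}(L-L_0)k_\eps,\\
(1+\A^0_\eps)z&=u_\eps-k_\eps+\theta^{-1}(L-L_0)h_\eps .
\end{align*}
We take the scalar product of each with $z$. Since $\Pi(L-L_0)=0$, the last term is paired with $z-\Pi z$ only. We conclude by \eqref{eq:entropy} and Young's inequality.
\end{proof}

\begin{proposition}\label{prop:res}
Assume {\rm(D)}. Then $(1+\A_\eps)^{-1}g\to(1+A)^{-1}g$ in $H$ for every $g\in L^2(\Omega)$.
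\end{proposition}

\begin{proof}
Let $d_\eps=\theta^{-1/2}(k_\eps-u_\eps)$. It is bounded in $H$ by \eqref{eq:ku}. By \eqref{eq:diss} and Proposition~\ref{prop:mosco}, $d_\eps1_{|v|\le R}\to0$ for every $R$. Now
$$\theta^{-1/2}(L-L_0)k_\eps=(\nu_0-\nu(v))\,d_\eps+\int\big(\sigma(v,w)-\nu_0\big)F(w)\,d_\eps(x,w)\d w .$$
The norm of the right-hand side is at most
$$C\|d_\eps1_{|v|\le R}\|+C\Big(\sup_{|v|>R}|\nu-\nu_0|+\Big(\int_{|w|>R}F\d w\Big)^{1/2}\Big)\|d_\eps\| .$$
It therefore tends to zero, by \eqref{eq:sigma}. The result follows from Lemma~\ref{lem:pert}, \eqref{eq:ku} and Proposition~\ref{prop:mosco}.
\end{proof}

\subsection{Derivation of the asymptotic equation}

We use the Trotter--Kato theorem in the following form \cite[Chapter 1, Theorem 6.1]{EK}. Let $B_\eps$ be maximal accretive in $H$, and let $B$ be maximal accretive in a closed subspace $H_0$. Suppose that every $u$ in a core of $B$ is the limit of some $w_\eps\in D(B_\eps)$ with $B_\eps w_\eps\to Bu$. Then $e^{-tB_\eps}u\to e^{-tB}u$ for all $u\in H_0$, locally uniformly in $t\ge0$.

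\begin{proposition}\label{prop:D}
Condition {\rm(D)} implies \eqref{eq:conv}.
\end{proposition}

\begin{proof}
Write $f_{in}/F=\rho_{in}+h^\perp$, where $\Pi h^\perp=0$. We treat the two parts separately.

For $u\in D(A)$, Proposition~\ref{prop:res} shows that $w_\eps=(1+\A_\eps)^{-1}(1+A)u$ satisfies $w_\eps\to u$ and $\A_\eps w_\eps\to Au$. Hence $e^{-t\A_\eps}\rho_{in}\to\rho(t)$ locally uniformly in $t$.

As $t\to\infty$, $\rho(t)$ tends to the projection $\rho_\infty$ of $\rho_{in}$ on $\ker A$. Since $\E(\rho_\infty,b)=0$ for some $b$, the function $\rho_\infty$ is constant on a.e.\ chord and $\gamma_\pm\rho_\infty=b$. Both sides of \eqref{eq:weakBC} vanish for $h=\rho_\infty$, the left one by parity. So $\A_\eps\rho_\infty=0$, and for $t\ge t_1$,
$$\|e^{-t\A_\eps}\rho_{in}-\rho(t)\|\le\|e^{-t_1\A_\eps}\rho_{in}-\rho_\infty\|+\|\rho(t)-\rho_\infty\| .$$
Letting $\eps\to0$ and then $t_1\to\infty$, we see that the convergence is uniform on $[0,\infty)$.

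For the second part, note that $\theta\A_\eps\vphi\to-L\vphi$ for $\vphi\in C_c^1(\Omega\times\RR^N)$. These functions form a core of the bounded operator $L$. Thus $e^{-\tau\theta\A_\eps}h^\perp\to e^{\tau L}h^\perp$ uniformly for $\tau\le\tau_1$. For $\tau\ge\tau_1$, both terms have norm at most $e^{-\sigma_0\tau_1}\|h^\perp\|+o(1)$, because the semigroups are contractions. So this convergence is also uniform on $[0,\infty)$.
\end{proof}

If $\ell\equiv1$, then Lemma~\ref{lem:kernel} and dominated convergence show that every pair of finite energy is regular. So (D) holds, and Theorem~\ref{thm:main} is proved.

\section{Identification of the asymptotic equation}\label{sec:ident}

\subsection{The case $s>1/2$}

\begin{proof}[Proof of Theorem \ref{thm:ident} (i)]
If $[\tu_I]_\RR<\infty$, then $\tu_I$ is continuous, so $b^\pm$ are the limits of $u$ at the finite ends of $I$. For the converse, we use the fractional Hardy inequality \cite[Theorem 1.4.4.4]{G}. Together with the Sobolev and Poincar\'e inequalities, it gives
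$$\int_0^1\frac{|U(z)-U(0)|^2}{z^{2s}}\d z+|U(1)-U(0)|^2\le C[U]^2_{(0,1)} .$$
By scaling, and by monotone convergence for half-lines, it follows that $[u]_I^2\le[\tu_I]_\RR^2\le C[u]_I^2$ whenever $b^\pm$ are the limits of $u$, with $C$ independent of $I$. Since $\int_\Ch[u]_I^2\d m=2|u|_\vis^2$, this proves the description of $V$ and the equivalence $\E(u)\asymp|u|^2_\vis$.

Let $u\in H^s(\RR^N)$, and choose $u_n\in C_c^\infty(\RR^N)$ with $\sum\|u_n-u\|_{H^s}<\infty$. On a.e.\ line, $u_n\to u$ in $H^s(\RR)$, hence uniformly. So the limit of $u$ at $I^+$ is $\lim u_n(I^+)$, which is a wall function. Thus $u\in V$, and
\begin{equation}\label{eq:upper}
\E(u)\le C\|u\|^2_{H^s(\RR^N)} .
\end{equation}
For smooth $u$, we write $\tu_I(z)-\tu_I(z')$ as the integral of $u'1_I$ and apply Fubini's theorem:
$$[\tu_I]^2_\RR=\frac{1}{s(2s-1)}\iint_{I\times I}u'(z)u'(z')\,|z-z'|^{1-2s}\d z\d z' .$$
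With \eqref{eq:santalo}, this gives \eqref{eq:grad}.

It remains to see that, in the domains of the statement, $\|u\|+|u|_\vis$ controls the $H^s(\RR^N)$ norm of an extension of $u$. In a half-space we extend by reflection. In a bounded uniform domain, by \cite[Theorem 1.6]{PS}, the least squared norm of an extension is comparable to
$$\|u\|^2+\int_\Omega\int_{|y-x|<\frac12\dist(x,\pa\Omega)}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\d y\d x,$$
and this is at most $\|u\|^2+|u|_\vis^2$.
\end{proof}

\subsection{The case $s\le1/2$}

In this range, $\int_{-\infty}^0\int_{1}^\infty|z-z'|^{-1-2s}\d z\d z'$ and $\int_1^\infty z^{-2s}\d z$ both diverge. Therefore
\begin{equation}\label{eq:inv}
\E(u,b)<\infty\quad\Longrightarrow\quad b^+=b^-\ \mbox{ for a.e.\ chord}.
\end{equation}
On half-lines this means that $b=0$. The next lemma expresses the irreducibility of the billiard with diffuse reflection; compare \cite{CPSV}.

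\begin{lemma}\label{lem:ergodic}
The unlabelled wall of a bounded connected Lipschitz domain is ergodic.
\end{lemma}

\begin{proof}
The case $N=1$ is trivial. Let $N\ge2$, and let $b$ be a function on $\pa\Omega$ with $b^+=b^-$ a.e. We say that $y\in\pa\Omega$ \emph{sees} $z\in\pa\Omega$ if the open segment $(y,z)$ lies in $\Omega$, the boundary is differentiable at $z$, and $(z-y)\cdot n(z)\ne0$.

The map $z\mapsto(z-y)/|z-y|$ is locally Lipschitz on $\pa\Omega\setminus\{y\}$, with Jacobian $|(z-y)\cdot n(z)|/|z-y|^N$. The area formula has two consequences, valid for every $y$. First, a.e.\ ray entering $\Omega$ from $y$ first meets $\pa\Omega$ at a point seen by $y$. Second, a set of points seen by $y$ is negligible if and only if its set of directions is. Since $\d m=(\omega\cdot n)_+\d S\d\omega$, it follows that, for a.e.\ $y$, we have $b(z)=b(y)$ for a.e.\ $z$ seen by $y$.

Fix $y_0\in\pa\Omega$. There is a truncated open cone $\Gamma_0$ such that $y+\Gamma_0\subset\Omega$ for all $y\in\pa\Omega$ near $y_0$. The points $z$ seen by $y_0$ in the directions of $\Gamma_0$ form a set of positive measure. Each such $z$ is seen by all $y\in\pa\Omega$ in some neighborhood of $y_0$. Indeed, $(y,z)$ is then covered by $y+\Gamma_0$, by an interior cone at $z$, and by a neighborhood of a compact part of $(y_0,z)$. Hence, for some $j$, the set of points seen by all $y\in\pa\Omega\cap B(y_0,1/j)$ has positive outer measure. So $b$ is a.e.\ constant near $y_0$, and we may take $b$ locally constant on $\pa\Omega$.

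If $b$ is not constant, then $\pa\Omega$ is the disjoint union of two nonempty compact sets $E$ and $E'$, where $E$ is a level set of $b$. Since $\Omega$ is connected, some $x\in\Omega$ is equidistant from $E$ and $E'$. Let $y\in E$ and $y'\in E'$ be nearest points to $x$; then $(y,y')\subset\Omega$. Choose two small balls outside $\overline\Omega$, very close to $y$ and $y'$ respectively. Every segment joining these balls contains a chord with one end in $E$ and the other in $E'$. Such chords have positive measure, which contradicts $b^+=b^-$.
\end{proof}

Let $V_0=\{w\in L^2(\Omega)\,;\,\E(w,0)<\infty\}$, with squared norm $\|w\|^2+\E(w,0)$.

\begin{lemma}\label{lem:density}
If $\Omega$ is a half-space or a bounded Lipschitz domain, then $V_0=\widetilde H^s(\Omega)$, and $C_c^\infty(\Omega)$ is dense in $V_0$. If $s<1/2$, this density holds in every open set.
\end{lemma}

\begin{proof}
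We extend $w$ by zero. For any family of disjoint intervals $I$ of a line, the inequality $|a-a'|^2\le2a^2+2a'^2$ gives
\begin{equation}\label{eq:sum}
\Big[\sum_Iw1_I\Big]_\RR^2\le2\sum_I[w1_I]_\RR^2 .
\end{equation}
With \eqref{eq:E0}, this shows that the squared norm of $V_0$ is equivalent to $\|w\|^2_{H^s(\RR^N)}+\int\kappa_\Omega w^2$. In a half-space or a bounded Lipschitz domain, the exterior cone condition gives $\kappa_\Omega(x)\le C\int_{\Omega^c}|x-y|^{-N-2s}\d y$. So $V_0=\widetilde H^s(\Omega)$, in which $C_c^\infty(\Omega)$ is dense \cite[Theorem 1.4.2.2]{G}.

Now let $s<1/2$, let $\Omega$ be arbitrary, and let $w\in V_0$. We first show that $w$ lies in the closure of $C_c^\infty(\Omega)$ in $H^s(\RR^N)$. We average over directions, as in the slicing theory of capacities \cite{Mattila}. Let $\zeta\in H^{-s}(\RR^N)$ vanish in $\Omega$. Since $2s<1$,
$$\int_\Sph\big(1+(\xi\cdot\omega)^2\big)^{-s}\d\omega\le C(1+|\xi|^2)^{-s}.$$
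So for a.e.\ $\omega$ we have $\zeta\in L^2(\omega^\perp;H^{-s}(\RR))$, and $\langle\zeta,w\rangle=\int_{\omega^\perp}\langle\zeta_y,w_y\rangle\d y$, where the index denotes the slice on $y+\RR\omega$. Testing with a countable family of product functions shows that, for a.e.\ $y$, $\zeta_y$ vanishes on all chords of this line. By \eqref{eq:sum}, the series $w_y=\sum_Iw1_I$ converges in $H^s(\RR)$, and each term is a limit of functions in $C_c^\infty(I)$. Hence $\langle\zeta,w\rangle=0$, and the Hahn--Banach theorem proves the claim.

To recover the weight, we may assume that $w\ge0$. Let $w_n\in C_c^\infty(\Omega)$ tend to $w$ in $H^s(\RR^N)$. The functions $\min(w_n^+,w)$ have compact support in $\Omega$, are bounded in $V_0$, and tend to $w$ in $L^2$. So the compactly supported elements form a weakly dense, hence dense, subspace of $V_0$. They can be mollified, since $\kappa_\Omega$ is locally bounded.
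\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ident} (ii)]
By \eqref{eq:inv} and Lemma~\ref{lem:ergodic}, a pair of finite energy has constant $b$, and $b=0$ in a half-space. Then $\E(u,b)=\E(u-b,0)$, and we conclude by \eqref{eq:E0} and Lemma~\ref{lem:density}.
\end{proof}

\section{Slowly varying tails: proof of Theorem \ref{thm:tails}}\label{sec:tails}

\subsection{The sufficient conditions}\label{sec:suff}

By Proposition~\ref{prop:D}, it is enough to check (D). By Lemma~\ref{lem:kernel}, a pair is regular as soon as it has finite energy for a kernel which dominates all the $J_\eps$.

\paragraph{Almost increasing $\ell$.} Here \eqref{eq:Jup} and \eqref{eq:potter} give $J_\eps\le C\tau^{-1-2s}\max(1,\tau)^\delta$. Let $\E(u,b)<\infty$, and put
$$D_I(\tau)=\|\tu_I(\cdot+\tau)-\tu_I\|^2_{L^2(\RR)},\qquad D(\tau)=\int_\Ch D_I(\tau)\d m .$$
The pair is regular if $\int_1^\infty D(\tau)\tau^{-1-2s+\delta}\d\tau<\infty$ for some $\delta>0$. For $\tau\ge1$ we have
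\begin{align*}
D_I(\tau)&\le C\|u\|^2_{L^2(I)}+C\tau\big(|b^+|^2+|b^-|^2\big)&&\mbox{if }|I|\ge1,\\
D_I(\tau)&\le C\|u-b^-\|^2_{L^2(I)}+C\tau|b^+-b^-|^2\le C\tau[\tu_I]^2_\RR&&\mbox{if }|I|<1 .
\end{align*}
By \eqref{eq:bbound}, $D(\tau)\le C\tau$, which suffices when $s>1/2$. If $s\le1/2$ and $\Omega$ is bounded, then \eqref{eq:inv} gives $D_I(\tau)\le4\|u-b^+\|^2_{L^2(I)}\le C[\tu_I]_\RR^2$, so $D$ is bounded. In both cases every pair of finite energy is regular. This proves the sufficiency in (i) and the first claim of (iii).

\paragraph{Arbitrary $\ell$.} Now $J_\eps\le C\tau^{-1-2s}(\tau^\delta+\tau^{-\delta})$. So a pair is regular if its energies of orders $s\pm\delta/2$ are finite.

For $s>1/2$, by \eqref{eq:upper}, this applies to $(u,u|_{\pa\Omega})$ whenever $u$ is Lipschitz and compactly supported in $\RR^N$. In a half-space or a bounded uniform domain, such functions are dense in $V=H^s(\Omega)$.

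For $s\le1/2$, by \eqref{eq:E0}, it applies to $(w+b,b)$ with $w\in C_c^\infty(\Omega)$ and $b$ constant ($b=0$ in a half-space). In the remaining cases of (ii) and (iii), these pairs are dense, by \eqref{eq:inv} and Lemmas~\ref{lem:ergodic} and~\ref{lem:density}.

\subsection{A perforated plate}

Let $s>1/2$ and $N\ge2$, and assume that $\ell$ is not almost increasing. We consider
$$\Omega=\Omega^+\cup\Omega^-\cup(O\times\{0\}),\qquad \Omega^\pm=(0,1)^{N-1}\times\{0<\pm x_N<1\},$$
where the open set of holes $O\subset(0,1)^{N-1}$ is to be chosen. The label is $\iota(I)=\pm1$ if the final part of $I$ lies in $\Omega^\pm$. Let $g=\mathrm{sign}\,x_N$ and $f_{in}=(1+g)F$. In what follows, $C$ and the constants implicit in $\gtrsim$ and $\asymp$ do not depend on $O$, $j$, $k$ or $\alpha$.

\paragraph{Step 1: reduction to the energy.} With the notation \eqref{eq:approx}, let
$$\Delta_\eps=(g-h_\eps,g),\qquad M_\eps=(g-u_\eps,g)=\min_u\big(\|u-g\|^2+\E_\eps(u)\big).$$
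Constants are stationary solutions, so
$$\int_0^\infty e^{-t}\iint f^\eps g\d v\d x\d t=2-\Delta_\eps .$$
It therefore suffices to show that $\Delta_\eps$ has no limit. By \eqref{eq:ku}, $\theta^{-1}\|(L-L_0)k_\eps\|^2\le CM_\eps$. By \eqref{eq:entropy}, $\theta^{-1}\|(L-L_0)h_\eps\|^2\le C(g-h_\eps,h_\eps)\le C\Delta_\eps$. So Lemma~\ref{lem:pert} gives
\begin{equation}\label{eq:DM}
|\Delta_\eps-M_\eps|\le C\min(\Delta_\eps,M_\eps)^{1/2}+o(1).
\end{equation}
For any small $\alpha>0$, we shall construct $O$ and two sequences $\eps_j,\eps'_k\to0$ such that
\begin{equation}\label{eq:goal}
M_{\eps_j}\gtrsim1,\qquad M_{\eps'_k}\le C\alpha .
\end{equation}
If $\alpha$ is small enough, \eqref{eq:DM} and \eqref{eq:goal} give $\limsup\Delta_{\eps_k'}<\liminf\Delta_{\eps_j}$, as required.

\paragraph{Step 2: choice of the scales.} By \eqref{eq:Jsim}, there is $t_0\ge1$ such that, for small $\eps$,
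\begin{equation}\label{eq:Jlow}
J_\eps(\omega,\tau)\gtrsim\tau^{-1-2s}\,\ell(\tau/\eps)/\ell(1/\eps)\qquad\mbox{for }t_0\eps\le\tau\le2\sqrt N .
\end{equation}
By assumption, there are $1\le a_j\le R_j$ with $\ell(a_j)/\ell(R_j)\to\infty$. Necessarily $R_j\to\infty$, and we may take $a_j\ge t_0$. Let $\eps_j=1/R_j$, and let $r_j$ be the smallest power of $2$ with $r_j\ge a_j\eps_j$. Put $\Lambda_j(t)=\ell(t/\eps_j)/\ell(1/\eps_j)$, so that $\Lambda_j(r_j)\to\infty$.

Fix $0<\delta<\min(2s-1,N-2s)$. By \eqref{eq:potter}, for $r_j\le t\le1$,
\begin{equation}\label{eq:Lam}
\Lambda_j(r_j)\le Cr_j^{-\delta},\qquad \Lambda_j(t)\gtrsim t^\delta,\qquad \Lambda_j(t)\gtrsim(r_j/t)^\delta\Lambda_j(r_j).
\end{equation}
In particular $r_j\to0$. Choose a power $d_j$ of $2$ with $d_j^{N-1}\asymp r_j^{N-2s}\Lambda_j(r_j)$. Then $r_j\le d_j\le1$ for large $j$. Divide $(0,1)^{N-1}$ into $n_j=d_j^{1-N}$ dyadic cubes of side $d_j$, and let $O_j$ be the union of the concentric open cubes of side $r_j$. We have
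\begin{equation}\label{eq:cap}
n_jr_j^{N-2s}\asymp\Lambda_j(r_j)^{-1}\to0,\qquad |O_j|=n_jr_j^{N-1}\to0 .
\end{equation}

\paragraph{Step 3: if $O\supset O_j$, then $M_{\eps_j}\gtrsim1$.} For dyadic $t\in[r_j,1]$, let $\mathcal B_t^\pm$ be the family of cubes $P\times\{0<\pm x_N<t\}$, where $P$ has side $t$. If $t\le d_j$, $P$ runs over the cubes concentric with the holes of $O_j$. If $t\ge d_j$, it runs over all dyadic cubes of $(0,1)^{N-1}$. The family has $n(t)=\max(t,d_j)^{1-N}$ elements. Let $u_t^\pm$ be the mean of $u$ over their union.

If $[x,y]\subset\Omega$ and $|x-y|\le2\sqrt Nt$, then \eqref{eq:Jlow} and the monotonicity of $J_{\eps_j}$ give
$$J_{\eps_j}(\omega,|x-y|)\,|x-y|^{1-N}\gtrsim t^{-N-2s}\Lambda_j(t).$$
Each $B\in\mathcal B_t^\pm$ lies in one cube $B'\in\mathcal B^\pm_{2t}$, and all the cubes $B'$ contain the same number of cubes $B$. We apply Jensen's inequality on the disjoint sets $B\times B'$ and use \eqref{eq:santalo}:
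$$|u_t^\pm-u_{2t}^\pm|^2\le C\,\frac{\E_{\eps_j}(u)}{q(t)},\qquad q(t)=n(t)\,t^{N-2s}\Lambda_j(t).$$
The two cubes of side $r_j$ above and below a hole form, with the hole, a convex subset of $\Omega$. So the same bound, with $t=r_j$, holds for $|u^+_{r_j}-u^-_{r_j}|^2$.

By \eqref{eq:Lam} and \eqref{eq:cap}, $q(t)\gtrsim(t/r_j)^{N-2s-\delta}$ for $t\le d_j$, and $q(t)\gtrsim t^{1-2s+\delta}$ for $t\ge d_j$. Hence $\sum_tq(t)^{-1/2}\le C$, and $|u_1^+-u_1^-|^2\le C\E_{\eps_j}(u)$. The means of $g$ over $\Omega^\pm$ are $\pm1$, so
$$2\le|u_1^+-u_1^-|+\sqrt2\,\|u-g\|\le C\big(\E_{\eps_j}(u)+\|u-g\|^2\big)^{1/2}$$
for every $u$. This proves the claim.

\paragraph{Step 4: construction of $O$ and $\eps_k'$.} Let $\eta_j$ be the maximum of $n_j$ Lipschitz bumps at scale $r_j$, with values in $[0,1]$, such that $\eta_j=1$ on $O_j\times\{0\}$. The squared Gagliardo norm is subadditive under maxima, so $\|\eta_j\|^2_{H^s(\RR^N)}\le Cn_jr_j^{N-2s}$.

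We take $O=\bigcup_jO_j$, after passing to a subsequence chosen below. Given $k$, set
$$\eta=\max_{j\le k}\eta_j,\qquad u=(1-\eta)g,\qquad b(I)=\iota(I)\big(1-\eta(I^+)\big).$$
Almost every chord of $\Omega$ is either a chord of $\Omega^\pm$, or the union of two such chords $I_1$, $I_2$ and a point of $O\times\{0\}$. In the second case, up to a constant, $\tu_I$ is the sum of three functions: the continuous extensions by constants of $u|_{I_1}$ and of $u|_{I_2}$, and a step of height at most $2$. The step vanishes if the crossing point lies in $O_1\cup\dots\cup O_k$. A unit step has energy $2\int_0^\infty\tau J_\eps\d\tau$. For fixed $\eps$, this is bounded in $\omega$, by \eqref{eq:Jup} and because $s>1/2$. The chords which cross a set $E\times\{0\}$ have measure at most $C|E|$. Therefore
\begin{equation}\label{eq:test}
M_\eps\le\|\eta\|_{L^2(\RR^N)}^2+3\sum_\pm\E_\eps^{\Omega^\pm}(\eta,\eta)+C(\eps)\sum_{j>k}|O_j|,
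\end{equation}
where $\E_\eps^{\Omega^\pm}$ is the energy of the cube $\Omega^\pm$ and $C(\eps)$ does not depend on $O$.

By Section~\ref{sec:suff}, the pair $(\eta,\eta)$ is regular in $\Omega^\pm$. So, by \eqref{eq:upper}, there is $\eps_k'\le1/k$, depending only on $\eta_1,\dots,\eta_k$, for which the first two terms of \eqref{eq:test} are at most $C\sum_{j\le k}n_jr_j^{N-2s}$. By \eqref{eq:cap}, we can choose the subsequence and the $\eps'_k$ inductively so that
$$n_jr_j^{N-2s}\le2^{-j}\alpha,\qquad C(\eps'_k)\,|O_j|\le2^{-j}\alpha\quad\mbox{for all }k<j .$$
Then \eqref{eq:test} gives $M_{\eps_k'}\le C\alpha$. With Step 3, this proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:tails}. \qed

\end{document}
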